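\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\textup{\texttt{NP}}}
\newcommand{\NL}{\textup{\texttt{NL}}}
\newcommand{\Ll}{\textup{\texttt{L}}}
\newcommand{\Poly}{\textup{\texttt{P}}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\SD}{\operatorname{SD}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[First order equivalence and polymorphisms for digraphs]{First order equivalence and polymorphisms for digraph constraint problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

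\begin{abstract}
We show that every constraint satisfaction problem over a finite template is equivalent under first order reductions to one over a digraph. For a core template, the digraph can be chosen to have the same standard polymorphism properties, with the necessary exception of the Maltsev property. We then determine the effect of one-point extensions on congruence modularity. A single total source or sink forces it to imply near unanimity, and after two extensions on the same side it holds precisely when the problem is first order definable. The main technical step shows that if a congruence modular CSP is not first order definable, then every logspace reduction to it can be replaced by a first order reduction.
\end{abstract}
\maketitle

By the dichotomy theorem of Bulatov \cite{bul} and Zhuk \cite{zhuk}, the polymorphisms of a finite template $\A$ decide whether $\CSP(\A)$ is tractable or \NP-complete. Larose and Tesson \cite{lartes} have shown that polymorphisms also govern hardness for classes inside \Poly. At that level the appropriate comparison is by first order reductions, as logspace reductions cannot distinguish between nontrivial problems in \Ll.

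Digraphs are known to be representative of all templates for the coarser comparisons. Feder and Vardi \cite{fedvar} proved this for polynomial time reductions. Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN} constructed a digraph $\D(\A)$ whose CSP is logspace equivalent to $\CSP(\A)$ and which shares nearly all of its polymorphism properties. The problem $\CSP(\D(\A))$ is never first order definable, and they asked whether some other translation to digraphs admits first order reductions in both directions \cite[\S7]{BDJN}.

Jackson, Kowalski and Niven \cite{JKN} showed that a translation may also destroy polymorphism properties. They proved that a digraph with both a total source and a total sink is congruence modular only if it is congruence distributive. Their main result \cite[Theorem~7.6]{JKN} concerns the digraph $\D_k(\A)$ obtained from $\D(\A)$ by $k$ extensions on each side. Its CSP is logspace equivalent to $\CSP(\A)$; if it has Gumm terms then it has a near unanimity term; and if it is congruence $2k$-permutable then it has a majority term.

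This article strengthens that result in several directions, which are brought together in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Logspace equivalence is replaced by first order equivalence, answering the question from \cite{BDJN}. Before any extension is applied, our digraph lies at the same place as $\A$ in the hierarchy of polymorphism properties used in \cite[Figure~1]{JKN}, except that it need not inherit a Maltsev polymorphism. Kazda's theorem \cite{kaz} makes this exception unavoidable.
\item One total source \emph{or} one total sink suffices for congruence modularity to imply near unanimity. The same short argument applies to any structure whose relations are linked, and so also covers the connected case of the theorem of Mar\'oti and Z\'adori \cite{MZ} on reflexive digraphs.
\item After two extensions on the same side, the implication becomes a classification: for a loopless core digraph, the extension is congruence modular if and only if the CSP is first order definable. The number two is best possible.
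\item If $\A$ is congruence modular and $\CSP(\A)$ is not first order definable, then everything that reduces to $\CSP(\A)$ in logspace does so by a first order reduction. For two-element templates this follows from the classification of Allender et al.\ \cite{ABISV}. No such classification is available in general, and our proof does not use one.
\end{enumerate}

Section~\ref{sec:pre} states the known results that we use. Section~\ref{sec:translation} gives a first order translation to digraphs, and Section~\ref{sec:poly} examines its polymorphisms. Items 2 and 3 are proved in Section~\ref{sec:linked} and item 4 in Section~\ref{sec:logspace}. Section~\ref{sec:main} assembles the main theorem, and Section~\ref{sec:conc} describes what is left open.

\section{Preliminaries: reductions and polymorphisms}\label{sec:pre}

\subsection{Structures and reductions}
Structures are finite and have finite nonempty signature, and the relations of a template are nonempty. We regard an instance $\X$ of $\CSP(\A)$ both as a structure and as a set of constraints on variables; its \emph{solutions} are the homomorphisms $\X\to\A$. The expansion of $\A$ by all singleton unary relations is $\A_c$. The template $\A$ has \emph{finite duality} if there is a finite set of structures such that $\X\not\to\A$ exactly when one of them maps to $\X$.

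Reductions are many-one, and first order reductions may use a linear order on the input, as in \cite{imm,JKN}. We call a relation \emph{definable} in $\A$ if it has a primitive positive definition \emph{in which equality does not appear}. Replacing constraints by such definitions is a first order reduction.

For a digraph $G=(V,E)$ we write $v^+$ and $v^-$ for the sets of out-neighbours and in-neighbours of $v$. A \emph{total sink} is a vertex with $v^+=\varnothing$ and $v^-=V\setminus\{v\}$, and a \emph{total source} is the dual notion. The digraph $G^\top$ is obtained by adjoining a total sink $\top$. For $i\le 0\le j$, the digraph $G^{[i,j]}$ is obtained from the transitive tournament $(\{i,\dots,j\},<)$ by substituting $G$ for the vertex $0$. Thus $\D_k(\A)=\D(\A)^{[-k,k]}$. The transitive tournament on $n$ vertices is $\mathbb T_n$.

\subsection{Polymorphisms}
A property of varieties is attributed to $\A$ when it holds in the variety generated by the algebra $\mathbf A$ of idempotent polymorphisms. The \emph{upper level} properties are Taylor, $\SD(\wedge)$, Hobby-McKenzie, $\SD(\vee)$ and C$n$P (congruence $n$-permutability for some $n$). They amount to omitting the types $\{1\}$, $\{1,2\}$, $\{1,5\}$, $\{1,2,5\}$ and $\{1,4,5\}$ respectively \cite{hobmck}. So $\SD(\vee)$ is the conjunction of $\SD(\wedge)$ and Hobby-McKenzie. Each of the other four is characterised by the existence of idempotent terms satisfying linear identities in two variables; these are listed in \cite[\S2]{JKN}.

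For binary polymorphisms, let $\equiv$ be the equivalence relation generated by the pairs $\bigl(d(x,x,y),d(x,y,y)\bigr)$, where $d$ is a polymorphism with $d(x,y,x)=x$. The characterisations of J\'onsson and Gumm can then be put as follows: $\A$ is congruence distributive if and only if $x\equiv y$, and is congruence modular if and only if $x\equiv q(x,y,y)$ for some polymorphism $q$ with $q(x,x,y)=y$. Both congruence distributivity and congruence $3$-permutability imply congruence modularity, which implies the Hobby-McKenzie property. A \emph{near unanimity} (NU) operation has arity at least $3$ and returns $x$ whenever all but at most one of its arguments equal $x$. It implies congruence distributivity.

\begin{theorem}\label{thm:complexity}
Let $\A$ be a template.
\begin{enumerate}
\item \textup{(\cite{ats,LLT,lartes})} $\CSP(\A)$ is first order definable if and only if $\A$ has finite duality. If so, and $\A$ is a core, then $\A$ has an NU polymorphism. If not, then $\CSP(\A)$ is \Ll-hard under first order reductions.
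\item \textup{(\cite{lartes})} If $\A$ is a core then $\CSP(\A)$ and $\CSP(\A_c)$ are first order equivalent.
\item \textup{(\cite{lartes}, with \cite{bul,zhuk})} Let $\A$ be a core. Under first order reductions, $\CSP(\A)$ is \NP-complete if $\A$ is not Taylor, \Poly-complete if $\A$ is Taylor but not Hobby-McKenzie, and \NL-hard if $\A$ is not \textup{C}$n$\textup{P}.
\item \textup{(\cite{fedvar})} If $\X\not\to\A$, then there are structures $\Y$ of arbitrarily large girth with $\Y\to\X$ and $\Y\not\to\A$.
\end{enumerate}
\end{theorem}

An \Ll-hard problem is not first order definable even with an order. So, by (1), first order definability of CSPs passes backwards along first order reductions.

A \emph{fork} of a set $S\subseteq B_1\times\dots\times B_m$ is a triple $(i,s_i,s_i')$, where $s,s'\in S$ agree in all coordinates before $i$.

\begin{theorem}\label{thm:algebra}
Let $\A$ be a template.
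\begin{enumerate}
\item \textup{(\cite{val,sze}; see also \cite{lartes})} If $\A$ fails an upper level property, then so does some finite algebra in the variety of $\mathbf A$ that is either affine, or has two elements and only monotone operations.
\item \textup{(\cite{barNU})} If $\A$ is congruence distributive then it has an NU polymorphism.
\item Suppose $\A$ has an $n$-ary NU polymorphism. Then every invariant relation contains each tuple whose projections onto at most $n-1$ coordinates lie in its own projections \textup{\cite{bakpix}}. Also there is $w$ such that whenever $\X\not\to\A$, some $\Y$ with $\Y\to\X$ and $\Y\not\to\A$ has a path decomposition with bags of size at most $w$ \textup{\cite{BKW}}.
\item \textup{(\cite{barCM} with \cite{BIMMVW})} Suppose $\A$ is congruence modular. There are a number $k$ and a term $q$ of $\mathbf A$ with $q(x,x,y)=y$ for which the following holds. Let $S'\le S$ be subalgebras of a finite product of finite algebras in the variety of $\mathbf A$, having the same projections onto every set of at most $k$ coordinates. If every fork $(i,a,b)$ of $S$ with $q(b,a,a)=b$ is a fork of $S'$, then $S'=S$.
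\end{enumerate}
\end{theorem}

Item (4) is the representation theorem for algebras with an edge term; the forks in question are the ``minority'' forks of \cite{BIMMVW}. It is stated there for powers of one algebra, but by idempotence each factor embeds in the product of all the factors.

\subsection{Known digraph constructions}
\begin{theorem}[\cite{BDJN}]\label{thm:BDJN}
The problems $\CSP(\A)$ and $\CSP(\D(\A))$ are logspace equivalent. If $\A$ is a core then so is $\D(\A)$, and they agree on each upper level property and on congruence modularity, distributivity and $3$-permutability.
\end{theorem}

The digraph $\D(\A)$ has a homomorphism to a directed path, with $h$ edges say, and it contains a directed path with two edges. It follows that it does not have finite duality. Indeed, the concatenation of $h+1$ copies of the oriented path $(\rightarrow\leftarrow)^m\rightarrow$ does not map to $\D(\A)$, while its subpaths with at most $2m$ edges all do.

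\begin{theorem}[\cite{JKN}]\label{thm:JKN}
Let $G$ be a loopless digraph and $i\le0\le j$.
\begin{enumerate}
\item $\CSP(G)$ and $\CSP(G^{[i,j]})$ are first order equivalent, and the two digraphs agree on each upper level property.
\item If $G$ is a core with at least two vertices, then $G^{[-k,k]}$ is not congruence $(2k+1)$-permutable.
\item For $n\ge2$, the core $\mathbb T_n$ has a first order definable CSP and a majority polymorphism, and is congruence $n$-permutable but not $(n-1)$-permutable.
\end{enumerate}
\end{theorem}

These facts are in Proposition~3.3, Corollary~4.9, Section~5 and Section~8 of \cite{JKN}. Statements made there for two-sided extensions pass to all $G^{[i,j]}$, because idempotent polymorphisms preserve the sets $v^+$ and $v^-$.

\section{A translation to digraphs}\label{sec:translation}
We code constraints by oriented paths, as in \cite{fedvar,BDJN}, but obtain the template from a right adjoint to the decoding map. Such adjoints were constructed for digraphs by Foniok and Tardif \cite{FT} and for general signatures by Dalmau, Krokhin and Opr\v{s}al \cite{DKO}. We give a direct version of the case that we need, since its explicit form is used in the next section.

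Number the pairs $(R,i)$, where $R$ is a relation symbol of $\A$ and $i$ is one of its positions, as $1,\dots,N$, and put $m=N+4$. For $1\le p\le N$ let $P_p$ be the oriented path with $m$ edges in which the $(p+2)$nd edge points backward and all others point forward. If its initial vertex has level $0$, then its terminal vertex has level $N+2$ and all other vertices have levels strictly between these. A \emph{$P_p$-walk} in a digraph is a homomorphism from $P_p$.

For an instance $\X$, the digraph $\Lambda(\X)$ contains the variables of $\X$ and one new vertex, the \emph{centre}, for each constraint. For a constraint $R(x_1,\dots,x_r)$ and each $i$, a new copy of $P_{(R,i)}$, called a \emph{leg}, runs from $x_i$ to the centre. For a digraph $H$, the structure $\Gamma(H)$ has the vertices of $H$ as its universe. It satisfies $R(x_1,\dots,x_r)$ when there is a vertex $z$ with a $P_{(R,i)}$-walk from $x_i$ to $z$ for every $i$. Both $\Lambda$ and $\Gamma$ are first order constructions.

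\begin{definition}
A vertex of the digraph $\Omega(\A)$ is a family $u$ of sets $S_{p,t}(u)\subseteq A$, for $1\le p\le N$ and $0\le t\le m$, such that
\begin{enumerate}
\item the sets $S_{p,0}(u)$ all equal one singleton, whose element is the \emph{colour} of $u$;
\item $S_{(R,1),m}(u)\times\dots\times S_{(R,r),m}(u)\subseteq R$ for each relation $R$ of $\A$, of arity $r$.
\end{enumerate}
There is an edge $u\to v$ when, for all $p$ and all $t\ge1$, we have $S_{p,t-1}(u)\subseteq S_{p,t}(v)$ if the $t$th edge of $P_p$ points forward, and $S_{p,t-1}(v)\subseteq S_{p,t}(u)$ if it points backward.
\end{definition}

\begin{lemma}\label{lem:adjoint}
\textup{(1)} $H\to\Omega(\A)$ if and only if $\Gamma(H)\to\A$.

\textup{(2)} $\Gamma(\Lambda(\X))$ consists of $\X$ together with elements that lie in no constraint.
\end{lemma}
\begin{proof}
(1) Along a $P_p$-walk $u_0,\dots,u_m$ in $\Omega(\A)$, the colour of $u_0$ belongs to each $S_{p,t}(u_t)$. So a homomorphism $H\to\Omega(\A)$, followed by the colour map, is a homomorphism $\Gamma(H)\to\A$. Conversely, given $c\colon\Gamma(H)\to\A$, let $S_{p,t}(v)$ consist of the values $c(x)$ for which some walk from $x$ to $v$ follows the first $t$ edges of $P_p$. This defines a homomorphism $H\to\Omega(\A)$.

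(2) In $\Lambda(\X)$ every edge raises the level by one. The variables are the vertices of level $0$, and the centres are those of the top level $N+2$. A $P_p$-walk must therefore run from a variable to a centre, with its interior inside a single leg. The walk and the leg both have $m$ edges, so the walk traverses the leg without turning. Comparing backward edges shows that the leg has index $p$. A centre has at most one leg of each index, so the constraints of $\Gamma(\Lambda(\X))$ are exactly those of $\X$.
\end{proof}

\begin{theorem}\label{thm:omega}
For every template $\A$, the problems $\CSP(\A)$ and $\CSP(\Omega(\A))$ are equivalent under first order reductions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:adjoint}, the two reductions are $\Lambda$ and $\Gamma$.
\end{proof}

\section{Polymorphisms under the translation}\label{sec:poly}
In this section $\A$ is a core with at least two elements, $G$ is the core of $\Omega(\A)$, and $\rho\colon\Omega(\A)\to G$ is a retraction. Since $\CSP(\A)$ has a NO instance, $G$ has no loops.

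\begin{lemma}\label{lem:descend}
Any system of linear identities satisfied by idempotent polymorphisms of $G$ is satisfied by idempotent polymorphisms of $\A$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:adjoint} gives homomorphisms $\beta\colon\Gamma(G)\to\A$ and $\Lambda(\A)\to G$, and the latter restricts to a homomorphism $\alpha\colon\A\to\Gamma(G)$. As $\A$ is a core we may arrange that $\beta\alpha$ is the identity. Every polymorphism $f$ of $G$ is a polymorphism of $\Gamma(G)$, and passing from $f$ to $\beta f(\alpha x_1,\dots,\alpha x_n)$ preserves linear identities and idempotence.
\end{proof}

In the other direction, identities are preserved only up to homotopy. Call two digraph homomorphisms $\varphi,\psi$ with the same domain and codomain \emph{adjacent} if $u\to v$ implies $\varphi(u)\to\psi(v)$ and $\psi(u)\to\varphi(v)$. They are \emph{homotopic} if a sequence of adjacent homomorphisms joins them. This is the connectivity notion of \cite{LLT}; polymorphisms up to homotopy are also used in \cite{MO}.

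An endomorphism $e$ of $G$ adjacent to the identity is the identity, since moving a single vertex $v$ to $e(v)\neq v$ would give a non-surjective endomorphism. Restricting to the diagonal, we see that a polymorphism homotopic to an idempotent one is idempotent.

\begin{lemma}\label{lem:homotopy}
To each idempotent polymorphism $f$ of $\A$ one can assign an idempotent polymorphism $f^*$ of $G$ so that, for every linear identity in two variables true in $\A$, the corresponding two binary polymorphisms of $G$ are homotopic.
\end{lemma}
\begin{proof}
First let $\varphi,\psi\colon H\to\Omega(\A)$ be homomorphisms with $S_{p,t}(\varphi(v))\subseteq S_{p,t}(\psi(v))$ for all $p,t,v$. We claim that they are homotopic. For $1\le s\le m+1$, let $\varphi_s(v)$ take its sets from $\varphi(v)$ when $t<s$ and from $\psi(v)$ when $t\ge s$. This is a vertex of $\Omega(\A)$, and $\varphi_1=\psi$ and $\varphi_{m+1}=\varphi$. An inclusion required of an edge can fail only if its left side, with index $t-1$, comes from $\psi$ and its right side, with index $t$, comes from $\varphi$. This never happens between $\varphi_s$ and $\varphi_{s'}$ when $|s-s'|\le1$, and the claim follows.

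For an $n$-ary polymorphism $f$ of $\A$, define $\hat f$ by
\[
S_{p,t}\bigl(\hat f(u_1,\dots,u_n)\bigr)=\{f(a_1,\dots,a_n)\mid a_l\in S_{p,t}(u_l)\text{ for all }l\}.
\]
Since $f$ preserves the relations of $\A$, this is a polymorphism of $\Omega(\A)$. If $g(x_1,x_2)=f(x_{\sigma(1)},\dots,x_{\sigma(n)})$, then each set of $\hat g(u_1,u_2)$ is contained in the corresponding set of $\hat f(u_{\sigma(1)},\dots,u_{\sigma(n)})$. So both sides of an identity, with each $f$ replaced by $\hat f$, are homotopic to the same $\hat g$. This includes a side that is a single variable, by taking $f$ to be the identity map.

Let $f^*$ be the restriction of $\rho\hat f$ to $G$. Homotopies survive this step. If $f$ is idempotent then $f^*(x,\dots,x)$ is homotopic to $x$, so $f^*$ is idempotent.
\end{proof}

\begin{theorem}\label{thm:upper}
The template $\A$ and the digraph $G$ agree on each upper level property.
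\end{theorem}
\begin{proof}
It suffices to treat the four properties other than $\SD(\vee)$. One direction is Lemma~\ref{lem:descend}. Suppose that $\A$ has the property and $G$ does not, and let $\mathbf B$ be the algebra provided for $G$ by Theorem~\ref{thm:algebra}(1).

Let $f,g$ be adjacent idempotent binary polymorphisms of $G$. Put $d(x,y,z)=g(x,z)$ if $x=y$, and $d(x,y,z)=f(x,z)$ otherwise. By adjacency $d$ is a polymorphism, and
\[
d(x,y,x)=x,\qquad d(x,x,y)=g(x,y),\qquad d(x,y,y)=f(x,y).
\]
These identities hold in $\mathbf B$. If $\mathbf B$ is affine, the first shows that $d$ does not depend on its middle argument, so $f=g$ on $\mathbf B$. In the monotone case we get $g(0,1)\le f(0,1)$ and $g(1,0)\ge f(1,0)$, and exchanging $f$ and $g$ again gives $f=g$ on $\mathbf B$.

Thus homotopic idempotent binary polymorphisms agree on $\mathbf B$. By Lemma~\ref{lem:homotopy}, the identities witnessing the property in $\A$ are satisfied in $\mathbf B$, a contradiction.
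\end{proof}

\section{Linked relations and congruence modularity}\label{sec:linked}
Let $R$ be a definable relation of $\A$. Here a position of $R$ may take its values in a power of $A$. Write $R_i$ for the projection onto position $i$. Form a bipartite graph by joining each $a\in R_i$ to the tuples on the other positions that complete it to a member of $R$. Let $\lambda_{R,i}$ be the equivalence relation of lying in the same component of this graph, restricted to $R_i$. It is definable, being a relational power of ``has a common neighbour with''. We call $R$ \emph{linked} if every $\lambda_{R,i}$ has just one class.

Say that $a$ \emph{dominates} $b$ at position $i$ if every neighbour of $b$ is a neighbour of $a$. If the entries of a tuple in $R$ are replaced by dominating elements, the result is still in $R$, as we may replace them one at a time.

Given a polymorphism $q$ with $q(x,x,y)=y$, put $q_1=q$ and
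\[
q_{n+1}(x,y,z)=q\bigl(q_n(x,y,z),z,z\bigr).
\]
Each $q_n$ also satisfies $q_n(x,x,y)=y$. Gumm terms were used to obtain connectivity results for posets by Larose and Z\'adori \cite{LZ}, and for reflexive digraphs in \cite{MZ}. The next lemma is in the same spirit.

\begin{lemma}\label{lem:dominate}
For all sufficiently large $n$, whenever $(a,a')\in\lambda_{R,i}$ and $b\in R_i$, the element $q_n(a,a',b)$ dominates $b$ at position $i$.
\end{lemma}
\begin{proof}
The operation $q$ acts on both sides of the bipartite graph and preserves its edges. Suppose that $a$ and $a'$ have walks of length $s$ to a common vertex $c$. Choose a neighbour $b'$ of $b$, and take the walk of length $s$ that starts at $b$ and alternates between $b$ and $b'$. Applying $q$ to these three walks gives a walk of length $s$ from $q(a,a',b)$ to $q(c,c,b)=b$ if $s$ is even, and to $q(c,c,b')=b'$ if $s$ is odd.

If $s\ge2$, the distance from $q(a,a',b)$ to $b$ is therefore less than $2s$. If $s=1$, then $q(a,a',b)$ dominates $b$, since $b'$ was arbitrary. Now repeat the argument with $q_n(a,a',b)$ and $b$ in place of $a$ and $a'$. The distance to $b$ falls until it is at most $2$, after which all further iterates dominate $b$.
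\end{proof}

Let $\A^\flat$ be the structure on $A$ whose relations are the nonempty sets $R\cap(C_1\times\dots\times C_r)$, where $R$ is a relation of $\A$ and each $C_i$ is a class of $\lambda_{R,i}$.

\begin{theorem}\label{thm:fibre}
If $\A$ is congruence modular, then $\A^\flat$ has an NU polymorphism.
\end{theorem}
\begin{proof}
Idempotent polymorphisms of $\A$ preserve each class $C_i$, so they are polymorphisms of $\A^\flat$. Choose $q$ with $q(x,x,y)=y$ and $x\equiv q(x,y,y)$. Put $f_0=x$ and $f_n=q_n(x,y,y)$.

If $g\equiv g'$ then $q(g,y,y)\equiv q(g',y,y)$: replace each $d(x,y,z)$ in the connecting sequence by $q(d(x,y,z),z,z)$. So $f_0\equiv f_1$ gives $x\equiv f_n$ for every $n$.

Take $n$ large, and define $d(x,y,z)=z$ if $x=y$, and $d(x,y,z)=f_n(x,z)$ otherwise. Apply $d$ to three tuples from $R\cap(C_1\times\dots\times C_r)$. The $i$th entry of the result lies in $C_i$, and by Lemma~\ref{lem:dominate} it dominates the $i$th entry of the third tuple. Hence $d$ is a polymorphism of $\A^\flat$. It satisfies $d(x,y,x)=x$, $d(x,x,y)=y$ and $d(x,y,y)=f_n(x,y)$. Thus $x\equiv f_n\equiv y$ in $\A^\flat$, and Theorem~\ref{thm:algebra}(2) applies.
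\end{proof}

\begin{corollary}\label{cor:linked}
A congruence modular structure whose relations are all linked has an NU polymorphism. In particular this holds for congruence modular digraphs with a total source or a total sink.
\end{corollary}
\begin{proof}
If all relations are linked then $\A^\flat=\A$. A total source or sink is adjacent to the whole opposite side of the bipartite graph of the edge relation, so that graph is connected.
\end{proof}

The edge relation of a connected reflexive digraph is also linked, which gives the connection with \cite{MZ}. We now add a second vertex on the same side.

\begin{theorem}\label{thm:two}
Let $G=(V,E)$ be a loopless digraph, and let $i\le0\le j$ with $\max\{-i,j\}\ge2$. The following are equivalent:
\begin{enumerate}
\item $G^{[i,j]}$ is congruence modular;
\item $G^{[i,j]}$ has an NU polymorphism;
\item $\CSP(G_c)$ is first order definable.
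\end{enumerate}
If $G$ is a core, they hold precisely when $\CSP(G)$ is first order definable.
\end{theorem}
\begin{proof}
Corollary~\ref{cor:linked} gives the equivalence of (1) and (2), and Theorem~\ref{thm:complexity}(2) gives the final statement. We view instances of $\CSP(G_c)$ as digraphs in which some vertices are precoloured.

Assume (3). To solve an instance of $\CSP((G^\top)_c)$, reject if a vertex coloured $\top$ has an outgoing edge or a second colour. Otherwise delete all sinks that have no colour from $V$, and test the remainder for a homomorphism to $G_c$. So $\CSP((G^\top)_c)$ is first order definable. By symmetry and induction, the same is true for the core $(G^{[i,j]})_c$. Theorem~\ref{thm:complexity}(1) gives (2).

Now assume (2), with $f$ an NU polymorphism of arity $n$. By symmetry let $j\ge2$. By restricting to $(-1)^+$ if necessary, let $i=0$, so that $1^-=V$. If $\vec a$ has all its entries in $V$, except possibly for one entry $1$, then $\vec a$ has an edge to a tuple with all entries $1$, except possibly for one entry $2$. Hence $f(\vec a)\to1$, and so $f(\vec a)\in V$.

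Let $\Y$ be \emph{minimal}, meaning that $\Y\not\to G_c$ but $\Y-v\to G_c$ for every vertex $v$. Then $\Y$ is connected, and we claim that it has fewer than $n$ sinks. Suppose $s_1,\dots,s_n$ are distinct sinks. For each $t$, extend a homomorphism $\Y-s_t\to G_c$ by $s_t\mapsto1$. This gives a digraph homomorphism $h_t$ into $G^{[0,j]}$. At any vertex, all but at most one of the $h_t$ take a value in $V$ and respect the precolouring. So $f(h_1,\dots,h_n)$ is a homomorphism $\Y\to G_c$, a contradiction.

Put $M=|V|+1$. Suppose that $\X\not\to G_c$ and that $\X$ has no directed walk with $M$ edges. By Theorem~\ref{thm:complexity}(4) there is a minimal $\Y$ of girth greater than $4Mn$ with $\Y\to\X$. Every vertex of $\Y$ is at distance less than $M$ from a sink, so $\Y$ has diameter less than $2Mn$. In view of its girth, $\Y$ is a tree.

Apply this first to the uncoloured tournament $\mathbb T_M$, which does not map to the loopless digraph $G$. We find an oriented tree that does not map to $G$, so $G$ has no directed cycle. Hence the directed path with $M$ edges does not map to $G$. Consequently every $\X$ with $\X\not\to G_c$ receives a homomorphism either from this path, or from a precoloured tree of diameter less than $2Mn$ that does not map to $G_c$. Up to homomorphic equivalence there are only finitely many such trees, as repeated branches at a vertex may be deleted. So $G_c$ has finite duality, which gives (3).
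\end{proof}

\begin{example}\label{eg:sharp}
The bound $2$ cannot be lowered: for a directed cycle $C$ with at least two vertices, $\CSP(C)$ is not first order definable but $C^{[-1,1]}$ has a majority polymorphism \textup{\cite[Example~7.4]{JKN}}. On the other hand, Theorem~\ref{thm:two} shows that for a core $\A$ and $k\ge2$, the digraph $\D_k(\A)$ is never congruence modular.
\end{example}

\section{Logspace and first order reductions}\label{sec:logspace}
The digraph of Section~\ref{sec:poly} is only shown to retain upper level properties. For congruence modular templates we will use $\D(\A)$ instead, and so we must convert logspace reductions into first order ones. The obstacle is that equality need not be definable in $\A$. The plan is to replace each instance by an equivalent one in which variables matter only up to definable equivalence relations. These relations can then do the work of equality.

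\subsection{Sorted instances}
A \emph{sort} is a definable equivalence relation $\mu$ on a subset $\dom\mu$ of some power of $A$. Fix finitely many sorts. Fix also finitely many definable relations, each with a sort $\mu_i$ attached to its $i$th position. We require the $i$th entries to lie in $\dom\mu_i$, and the relation to be closed under replacing the $i$th entry by a $\mu_i$-equivalent one. A \emph{sorted instance} gives each variable a sort, in whose domain it must take its value, and applies these relations to variables of the matching sorts.

\begin{lemma}\label{lem:wires}
Suppose $\CSP(\A)$ is not first order definable. Every problem that reduces in logspace to satisfiability of sorted instances has a first order reduction to $\CSP(\A)$.
\end{lemma}
\begin{proof}
Name the variables of the sorted instance by pairs consisting of a sort and a fixed-length tuple of input elements. Whether the instance uses an empty sort or an empty relation is a logspace question. By Theorem~\ref{thm:complexity}(1), we can produce a first order definable instance of $\CSP(\A)$ that is satisfiable exactly when it does not. We include this as a disjoint part of the output, and from now on ignore empty sorts and relations.

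The output has a variable $x$ for every possible name, with the constraint $\mu(x,x)$ for its sort $\mu$. Whether a possible constraint $\sigma(x_1,\dots,x_r)$ is present is a logspace question about the input and the names. By the completeness of deterministic reachability \cite{imm}, there is a digraph $W$ of out-degree at most one, with a vertex $s$ and a sink $t\ne s$, such that the constraint is present exactly when $t$ is reachable from $s$. This digraph is first order definable, uniformly in the names. Because out-degrees are at most one, $t$ is reachable from $s$ exactly when they lie in the same weak component.

For each position $i$ of $\sigma$, with sort $\mu_i$, take a new copy of $W$. Treat its vertices as variables and put the constraint $\mu_i$ on each edge, and also between $x_i$ and the copy of $s$. Impose $\sigma$ on the $r$ copies of $t$. If the constraint is present, this gadget is equivalent to it. If not, the gadget can be satisfied for any values of the $x_i$ in their sorts, since $\sigma$ is nonempty. Finally, replace all relations by their definitions in $\A$.
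\end{proof}

\subsection{Approximate solutions}
Let $\A$ be congruence modular. By Theorem~\ref{thm:fibre}, $\A^\flat$ has an NU polymorphism, of arity $n$ say. Put $\Delta=(n-1)|A|$, and let $w$ be as in Theorem~\ref{thm:algebra}(3) for $\A^\flat$.

Call a definable relation $T\subseteq A^e\times A^e$ \emph{idempotent} if $1\le e\le w$ and $T\circ T=T$. For such $T$ define
\begin{gather*}
\theta_T(u,u')\iff T(u,u')\wedge T(u',u),\\
T^-(\vec x,u)\iff T(\vec x,u)\wedge T(u,u),\qquad
T^+(u,\vec y)\iff T(u,u)\wedge T(u,\vec y).
\end{gather*}
Then $\theta_T$ is a sort, and $T^-$ and $T^+$ are closed under $\theta_T$ in the argument $u$. Moreover
\begin{equation}\label{eq:loop}
T(\vec a,\vec b)\iff \exists u\ \bigl(T^-(\vec a,u)\wedge T^+(u,\vec b)\bigr).
\end{equation}
Indeed, a pair in $T$ is joined by arbitrarily long $T$-walks, and a repeated vertex $u$ on such a walk satisfies $T(u,u)$ by transitivity.

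Let $\mathcal L$ be the finite language consisting of the relations of $\A$ and all the relations $T^-$ and $T^+$. We treat $u$ as a single position. It is filled by an \emph{auxiliary} variable of type $T$, which ranges over $A^e$. All other positions are filled by \emph{ordinary} variables, which range over $A$. For $R\in\mathcal L$, put $\mu_{R,i}=\lambda_{R,i}$ at ordinary positions and $\mu_{R,i}=\theta_T$ at the auxiliary position. In both cases $\mu_{R,i}$ is a sort with domain $R_i$ and is contained in $\lambda_{R,i}$. The \emph{relaxation} of $R$ is its closure under these equivalence relations.

An \emph{occurrence} in an $\mathcal L$-instance is a constraint $R(x_1,\dots,x_r)$ together with a position $i$. An assignment $h$ \emph{follows} an assignment $z$ at this occurrence if $(h(x_i),z(x_i))\in\mu_{R,i}$. It \emph{follows} $z$ if it does so at every occurrence.

\begin{lemma}\label{lem:pins}
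There is a constant $K$ with the following property. Let $z$ satisfy the relaxation of every constraint of an $\mathcal L$-instance $\Y$, and suppose that no solution of $\Y$ follows $z$. Then there is a set of at most $K$ occurrences such that no solution follows $z$ at all of them.
\end{lemma}
\begin{proof}
Take $k$ and $q$ from Theorem~\ref{thm:algebra}(4). Let $K$ be at least $k$ and at least the number of positions of any relation in $\mathcal L$. Choose $Q=q_l$ with $l$ large enough for Lemma~\ref{lem:dominate} to apply throughout $\mathcal L$. Then $Q(x,x,y)=y$, and $q(b,a,a)=b$ implies $Q(b,a,a)=b$.

The \emph{label vector} of an assignment lists its $\mu_{R,i}$-class at each occurrence. Number the constraints $1,\dots,m$. Let $S_j$ be the set of label vectors of assignments that satisfy the first $j$ constraints and the relaxations of the others. Then $S_0\supseteq\dots\supseteq S_m$ are subuniverses of a product of algebras $R_i/\mu_{R,i}$. The label vector $c$ of $z$ lies in $S_0$. Suppose that $c$ agrees with some member of $S_m$ on each set of at most $K$ coordinates. We show by induction that $c\in S_j$ for all $j$, which for $j=m$ contradicts the hypothesis.

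Let $S$ consist of the members of $S_{j-1}$ whose projections onto at most $K$ coordinates all lie in the corresponding projections of $S_j$. Then $S_j\le S$, and $c\in S$ by induction. Order the coordinates so that the occurrences of constraint $j$ come first. Consider a fork $(o,a,b)$ of $S$ with $q(b,a,a)=b$. If $o$ belongs to constraint $j$, the fork is witnessed within the first $K$ coordinates, so it is a fork of $S_j$.

Otherwise, let $h$ and $h'$ be assignments witnessing the fork, with labels $a$ and $b$ at $o$. They satisfy the constraints that define $S_{j-1}$, and they have equal labels before $o$. Choose an assignment $g$ that satisfies the constraints defining $S_j$ and has label $a$ at $o$. Put $g'=Q(h',h,g)$. Then $g'$ satisfies the constraints defining $S_{j-1}$, has the same labels as $g$ before $o$, and has label $b$ at $o$. At each position of constraint $j$ the labels of $h$ and $h'$ agree, so by Lemma~\ref{lem:dominate} the value of $g'$ dominates that of $g$. Thus $g'$ satisfies constraint $j$, and $(o,a,b)$ is a fork of $S_j$.

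Theorem~\ref{thm:algebra}(4) now gives $S_j=S$, so $c\in S_j$.
\end{proof}

An assignment $z$ on an $\mathcal L$-instance $\X$ is a \emph{$g$-approximate solution} if, for every instance $\Y$ with at most $g$ constraints and every homomorphism $\varphi\colon\Y\to\X$, some solution of $\Y$ follows $z\varphi$. Every solution is $g$-approximate. For $g\ge1$, a $g$-approximate solution satisfies the relaxation of every constraint.

The following lemma is the heart of the argument. Ramsey's theorem is applied to instances of bounded pathwidth, for a different purpose, by Kazda \cite{kazsym}.

\begin{lemma}\label{lem:approx}
There are a constant $g\ge1$ and a logspace construction of an $\mathcal L$-instance $\X^*$ from an instance $\X$ of $\CSP(\A)$, such that $\X$ has a solution if and only if $\X^*$ has a $g$-approximate solution.
\end{lemma}
\begin{proof}
Let $\ell$ be a Ramsey number, specified below. Put $g_0=1$ and $g_{t+1}=2\ell g_t+2$, and let $\X_0=\X$. We obtain $\X_{t+1}$ from $\X_t$ as follows. Consider each $\mathcal L$-instance $\mathbb B$ with at most $\ell g_t$ constraints and no isolated variables, with disjoint tuples $\vec x,\vec y$ of ordinary variables, such that its solutions project onto an idempotent relation $T(\vec x,\vec y)$. For each homomorphism $\varphi\colon\mathbb B\to\X_t$, add a new auxiliary variable $u$ and the constraints $T^-(\varphi\vec x,u)$ and $T^+(u,\varphi\vec y)$.

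Put $\X^*=\X_w$ and $g=g_w$. Only finitely many $\mathbb B$ are involved, so the construction takes logarithmic space. By \eqref{eq:loop}, every solution of $\X$ extends to a solution of $\X^*$.

Suppose now that $z$ is a $g$-approximate solution of $\X^*$ but that $\X$ has no solution. When the constraints of an instance are divided into a sequence of nonempty \emph{groups}, a \emph{cut} is a place between consecutive groups or at either end. A variable is \emph{alive} at a cut if it occurs on both sides. A \emph{$t$-obstruction} is an instance $\Y$ with a homomorphism $\varphi\colon\Y\to\X_t$ and a division into groups, such that
\begin{itemize}
\item[(a)] no solution of $\Y$ follows $z\varphi$;
\item[(b)] each ordinary variable has at most $\Delta$ occurrences, and each auxiliary variable has just one;
\item[(c)] each group has at most $g_t$ constraints, and at most $w-t$ variables are alive at each cut.
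\end{itemize}
The groups of a $w$-obstruction share no variables, so one group by itself satisfies (a). This contradicts the choice of $z$. It therefore suffices to construct a $t$-obstruction for each $t\le w$.

\smallskip\noindent\emph{The case $t=0$.}
Restrict each constraint of $\X$ to the product of the $\lambda_{R,i}$-classes selected by $z$. This gives an unsatisfiable instance of $\CSP(\A^\flat)$. By Theorem~\ref{thm:algebra}(3), it receives a homomorphism from an unsatisfiable instance $\Y$ with bags of size at most $w$. Order the constraints of $\Y$ according to a bag containing their variables, and make each a group. Then (c) holds.

To obtain (b), take a variable $y$ and give each of its occurrences a separate variable. The solutions of the resulting instance of $\CSP(\A^\flat)$ project onto a relation on these variables that contains no constant tuple. For each $a\in A$, some set of at most $n-1$ coordinates already excludes the constant tuple with value $a$. Restore $y$ at these occurrences, of which there are at most $\Delta$ in total, and leave the others separate. The instance remains unsatisfiable, and no new variable is alive at any cut. Do this for each variable in turn. Forgetting the restrictions to classes gives a $0$-obstruction.

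\smallskip\noindent\emph{From $t$ to $t+1$, where $t<w$.}
Let $\Y$ be a $t$-obstruction. Passing to a component, we may assume it is connected. Lemma~\ref{lem:pins} gives at most $K$ occurrences, called \emph{pins}, such that no solution of $\Y$ follows $z\varphi$ at all of them. Fix a linear order on the variables. Let $V_a$ be the set of variables alive at cut $a$; these are all ordinary.

For cuts $a<b$, call the constraints between them a \emph{block}. Colour the pair $(a,b)$ by the following data:
\begin{itemize}
\item the sizes of $V_a$, $V_b$ and $V_a\cap V_b$;
\item whether the block contains a pin or an occurrence of a member of $V_a\cap V_b$;
\item the projection $T_{ab}$ of the solutions of the block onto $(V_a\setminus V_b,\,V_b\setminus V_a)$.
\end{itemize}
The number of colours is bounded in terms of $w$ and $|A|$. Choose $\ell$ so that any $\ell+1$ cuts include a monochromatic set $a_0<\dots<a_s$ with $s=w\Delta+K+1$.

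Consider such a set, and let $P=V_{a_0}\cap V_{a_s}$. This set is contained in the intersection of any two of $V_{a_0},\dots,V_{a_s}$, and so equals each such intersection, by size. At most $w\Delta+K$ of the $s$ consecutive blocks contain a pin or an occurrence of a member of $P$. As the set is monochromatic, none does. The first two blocks therefore share precisely the variables $V_{a_1}\setminus P$, which gives
\[
T_{a_0a_2}=T_{a_0a_1}\circ T_{a_1a_2}.
\]
These three relations are equal; call them $T$. Let $\vec x$ and $\vec y$ list $V_{a_0}\setminus P$ and $V_{a_1}\setminus P$. These are the only variables that the first block shares with the rest of $\Y$, so by connectedness they have positive length. Thus $T(\vec x,\vec y)$ is idempotent, and $|P|\le w-t-1$.

Divide the groups of $\Y$ into consecutive runs of $\ell$ groups, with fewer than $\ell$ left over. In each run select a block between $a_0$ and $a_1$ as above. The construction of $\X_{t+1}$ provides an auxiliary variable $u$ for this block and its homomorphism $\varphi$. Replace the block by the two constraints
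\[
T^-(\vec x,u'),\qquad T^+(u'',\vec y),
\]
where $u'$ and $u''$ are new variables, both mapped to $u$. Call the result $\Y'$. It maps to $\X_{t+1}$ and satisfies (b).

Regroup $\Y'$ by cutting only between the two constraints of each new pair. Each group has at most $2\ell g_t+2$ constraints, and only the variables in the corresponding $P$ are alive at a new cut. So (c) holds for $t+1$.

Finally, suppose that a solution $h$ of $\Y'$ follows $z$ along the new homomorphism. For each new pair, $h(u')$ and $h(u'')$ are both $\theta_T$-equivalent to $z(u)$. Hence $T(h\vec x,h\vec y)$ holds, and $h$ extends over the deleted block. The deleted blocks contain no pins, so we obtain a solution of $\Y$ that follows $z\varphi$ at every pin. This is impossible, so $\Y'$ satisfies (a).
\end{proof}

\begin{theorem}\label{thm:closure}
Let $\A$ be a core such that $\CSP(\A)$ is not first order definable. Suppose that $\A$ is congruence modular, or that it fails the Hobby-McKenzie property. Then every problem with a logspace reduction to $\CSP(\A)$ has a first order reduction to $\CSP(\A)$.
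\end{theorem}
\begin{proof}
If $\A$ is not Hobby-McKenzie, then by Theorem~\ref{thm:complexity}(3) its CSP is complete for \Poly\ or \NP\ under first order reductions. Both classes are closed under logspace reductions.

Let $\A$ be congruence modular. Given $\X$, form $\X^*$ as in Lemma~\ref{lem:approx}. Give each variable $x$ of $\X^*$ the sort $\mu_x$ obtained by intersecting the relations $\mu_{R,i}$ over its occurrences, or the full relation if it has none. For each $\Y$ with at most $g$ constraints and no isolated variables, and each $\varphi\colon\Y\to\X^*$, impose the condition that some solution of $\Y$ follows $z\varphi$. This is a definable condition on the values $z(\varphi(y))$. Restricted to the domains of their sorts, it is unaffected by replacing any of these values by an equivalent one.

Only finitely many sorts and relations arise. We have thus computed in logspace a sorted instance whose solutions are the $g$-approximate solutions of $\X^*$. Now apply Lemmas~\ref{lem:approx} and~\ref{lem:wires}.
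\end{proof}

\begin{corollary}\label{cor:D}
Under the hypotheses of Theorem~\ref{thm:closure}, $\CSP(\A)$ and $\CSP(\D(\A))$ are first order equivalent.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:BDJN} and the remark after it, the two problems are logspace equivalent and $\D(\A)$ also satisfies the hypotheses.
\end{proof}

\section{Digraphs with prescribed polymorphism properties}\label{sec:main}
Every nontrivial CSP has a core template with at least two elements, so the next theorem applies to all of them.

\begin{theorem}\label{thm:main}
Let $\A$ be a core with at least two elements. There is a finite loopless core digraph $\E(\A)$ such that the following hold for all $i\le0\le j$, where $H=\E(\A)^{[i,j]}$.
\begin{enumerate}
\item $\CSP(H)$ and $\CSP(\A)$ are equivalent under first order reductions.
\item $H$ and $\A$ agree on each of the properties Taylor, $\SD(\wedge)$, Hobby-McKenzie, $\SD(\vee)$ and \textup{C}$n$\textup{P}.
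\item If $i=j=0$, they also agree on congruence modularity, congruence distributivity and congruence $3$-permutability.
\item If $\max\{-i,j\}\ge1$, then $H$ has Gumm terms if and only if it has an NU term.
\item If $\max\{-i,j\}\ge2$, then $H$ has Gumm terms if and only if $\CSP(\A)$ is first order definable.
\item $H$ is not congruence $(2k+1)$-permutable, where $k=\min\{-i,j\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first choose $\E(\A)$ so that (1)--(3) hold when $i=j=0$.

\smallskip\noindent\emph{Case 1: $\CSP(\A)$ is first order definable.} By Theorem~\ref{thm:complexity}, $\A$ has an NU polymorphism and is C$n$P. So it has all the listed properties, except perhaps $3$-permutability. Let $\E(\A)$ be $\mathbb T_3$ if $\A$ is $3$-permutable and $\mathbb T_4$ otherwise, and use Theorem~\ref{thm:JKN}(3). Any two first order definable problems with both YES and NO instances are first order equivalent.

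\smallskip\noindent\emph{Case 2: $\CSP(\A)$ is not first order definable, and $\A$ is congruence modular or not Hobby-McKenzie.} Let $\E(\A)=\D(\A)$, and use Theorem~\ref{thm:BDJN} and Corollary~\ref{cor:D}.

\smallskip\noindent\emph{Case 3: $\A$ is Hobby-McKenzie but not congruence modular.} Let $\E(\A)$ be the core of $\Omega(\A)$. Theorems~\ref{thm:omega} and~\ref{thm:upper} give (1) and (2). By Lemma~\ref{lem:descend} this digraph is not congruence modular, so neither structure has any of the properties in (3).

\smallskip
Theorem~\ref{thm:JKN}(1) extends (1) and (2) to all $i$ and $j$. Item (4) is Corollary~\ref{cor:linked}, and (5) follows from (1) and Theorem~\ref{thm:two}. For (6), idempotent polymorphisms of $H$ restrict to $\E(\A)^{[-k,k]}$, and Theorem~\ref{thm:JKN}(2) applies.
\end{proof}

Taking $-i=j=k$ gives the three numbered conclusions of \cite[Theorem~7.6]{JKN}, with first order equivalence in place of logspace equivalence. The Maltsev property cannot be added to (3): Maltsev digraphs have a majority polymorphism \cite{kaz}, whereas linear equations over $\mathbb Z_2$ have a Maltsev polymorphism and fail $\SD(\wedge)$. The same template shows, through (3), that (4) fails when $i=j=0$. Example~\ref{eg:sharp} shows that the threshold in (5) cannot be lowered for core digraphs in general.

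\section{Conclusions}\label{sec:conc}
It was observed in \cite{JKN} that strict width (an NU polymorphism) and few subpowers (congruence modularity) are not stable under first order reductions. Theorem~\ref{thm:main}(5) shows that this happens everywhere it could. The first order definable problems form the only nontrivial first order equivalence class on whose core templates either property always holds. Every other class contains a core digraph with neither.

One case is missing from Theorem~\ref{thm:closure}. We have not been able to decide whether its conclusion holds for Hobby-McKenzie templates that are not congruence modular. The proof uses modularity both to obtain obstructions of bounded pathwidth and to bound the number of pins. Theorem~\ref{thm:main} avoids this case by using $\Omega(\A)$, at some cost: that digraph may have size exponential in $|A|$, and we do not control its exact degree of permutability. A positive answer would show that $\CSP(\D(\A))$ is first order equivalent to $\CSP(\A)$ whenever the latter is not first order definable.

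\begin{thebibliography}{99}
\bibitem{ABISV} E. Allender, M. Bauland, N. Immerman, H. Schnoor and H. Vollmer, The complexity of satisfiability problems: refining Schaefer's theorem, \emph{J. Comput. System Sci.} 75 (2009), 245--254.
\bibitem{ats} A. Atserias, On digraph coloring problems and treewidth duality, \emph{European J. Combin.} 29 (2008), 796--820.
\bibitem{bakpix} K. Baker and A. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975), 165--174.
\bibitem{barNU} L. Barto, Finitely related algebras in congruence distributive varieties have near unanimity terms, \emph{Canad. J. Math.} 65 (2013), 3--21.
\bibitem{barCM} L. Barto, Finitely related algebras in congruence modular varieties have few subpowers, \emph{J. Eur. Math. Soc.} 20 (2018), 1439--1471.
\bibitem{BKW} L. Barto, M. Kozik and R. Willard, Near unanimity constraints have bounded pathwidth duality, \emph{Proc. LICS 2012}, 125--134.
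\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote and R. Willard, Varieties with few subalgebras of powers, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1445--1473.
\bibitem{bul} A. Bulatov, A dichotomy theorem for nonuniform CSPs, \emph{Proc. FOCS 2017}, 319--330.
\bibitem{BDJN} J. Bul\'in, D. Deli\'c, M. Jackson and T. Niven, A finer reduction of constraint problems to digraphs, \emph{Log. Methods Comput. Sci.} 11 (4:18) (2015), 1--33.
\bibitem{DKO} V. Dalmau, A. Krokhin and J. Opr\v{s}al, Functors on relational structures which admit both left and right adjoints, arXiv:2302.13657.
\bibitem{fedvar} T. Feder and M. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, \emph{SIAM J. Comput.} 28 (1998), 57--104.
\bibitem{FT} J. Foniok and C. Tardif, Digraph functors which admit both left and right adjoints, \emph{Discrete Math.} 338 (2015), 527--535.
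\bibitem{hobmck} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.
\bibitem{imm} N. Immerman, Languages that capture complexity classes, \emph{SIAM J. Comput.} 16 (1987), 760--778.
\bibitem{JKN} M. Jackson, T. Kowalski and T. Niven, Complexity and polymorphisms for digraph constraint problems under some basic constructions, arXiv:1304.4986.
\bibitem{kaz} A. Kazda, Maltsev digraphs have a majority polymorphism, \emph{European J. Combin.} 32 (2011), 390--397.
\bibitem{kazsym} A. Kazda, $n$-permutability and linear Datalog implies symmetric Datalog, \emph{Log. Methods Comput. Sci.} 14 (2) (2018).
\bibitem{LLT} B. Larose, C. Loten and C. Tardif, A characterisation of first-order constraint satisfaction problems, \emph{Log. Methods Comput. Sci.} 3 (4:6) (2007).
\bibitem{lartes} B. Larose and P. Tesson, Universal algebra and hardness results for constraint satisfaction problems, \emph{Theoret. Comput. Sci.} 410 (2009), 1629--1647.
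\bibitem{LZ} B. Larose and L. Z\'adori, Algebraic properties and dismantlability of finite posets, \emph{Discrete Math.} 163 (1997), 89--99.
\bibitem{MZ} M. Mar\'oti and L. Z\'adori, Reflexive digraphs with near unanimity polymorphisms, \emph{Discrete Math.} 312 (2012), 2316--2328.
\bibitem{MO} S. Meyer and J. Opr\v{s}al, A topological proof of the Hell--Ne\v{s}et\v{r}il dichotomy, \emph{Proc. SODA 2025}.
\bibitem{sze} \'A. Szendrei, A survey on strictly simple algebras and minimal varieties, in \emph{Universal Algebra and Quasigroup Theory}, Heldermann, 1992, 209--239.
\bibitem{val} M. Valeriote, A subalgebra intersection property for congruence distributive varieties, \emph{Canad. J. Math.} 61 (2009), 451--464.
\bibitem{zhuk} D. Zhuk, A proof of the CSP dichotomy conjecture, \emph{J. ACM} 67 (2020), Article 30.
\end{thebibliography}
\end{document}
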